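\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\NN{\mathbb{N}}\def\DD{\mathbb{D}}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\CCI{\hat{\CC}}\def\G{\Gamma}\def\g{\gamma}
\def\Ratp{\mathrm{Rat}_{+}}\def\Mc{\mathfrak{M}_{1,c}}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The cooperation principle for arbitrary non-atomic noise\\ in random complex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study i.i.d.\ random iteration of rational maps whose common law is compactly supported and not purely atomic. The law need not be generic or regular in any sense, and its support may be a polar Cantor set. We prove that the support of an ergodic stationary measure with positive Lyapunov exponent is the whole sphere or lies in a proper real algebraic set. If the semigroup contains one semi-hyperbolic map with non-empty Fatou set, then the exponent is strictly negative on every minimal set which is not of these two kinds. For polynomial systems containing such a map, an invariant real algebraic set is therefore the only possible obstruction to Sumi's cooperation principle. In its absence the transition operator is quasi-compact on a H\"older space, the probability of tending to infinity is H\"older continuous, and almost every random Julia set has zero area. For additive noise the only possible obstruction is an invariant straight line.
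\end{abstract}

\section{Introduction}

A rational map of degree at least two is always chaotic on its Julia set. When the map is chosen afresh at random at every step, this chaos can vanish after averaging. Matsumoto and Tsuda \cite{MT} saw an effect of this kind numerically for interval maps, where noise made the Lyapunov exponent negative. The subject of this paper is the question of which noises have this effect in complex dynamics.

Random iteration of rational maps goes back to Forn\ae ss and Sibony \cite{FS}, who treated small noise spread over an open set of parameters. The theory of the associated semigroups goes back to Hinkkanen and Martin \cite{HM}. Sumi \cite{S1} joined the two subjects. Let $\tau$ be a compactly supported probability measure on the space of rational maps and let $G_\tau$ be the semigroup generated by its support. Sumi introduced the kernel Julia set
$J_{\ker}(G_\tau)=\bigcap_{g\in G_\tau}g^{-1}(J(G_\tau))$
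and proved the \emph{cooperation principle}: when this set is empty, the iterates of the transition operator are equicontinuous, random orbits converge to finitely many minimal sets, and almost every random Julia set has zero area \cite[Theorems 3.14 and 3.15]{S1}.

For polynomials he verified the hypothesis when the support of $\tau$ contains holomorphic families which move every point \cite[Lemma 5.34]{S1}. Such families map a point onto an open set, and Montel's theorem applies. The later theorems on open and dense sets of systems \cite{S2,S3} enlarge the support in order to use the same mechanism. Watanabe \cite{W} studied the resulting bifurcations in the quadratic family. This mechanism is not available for a given noise carried by a segment or by a Cantor set. We show that the principle holds for such noise as well.

\begin{thm}[see Theorems \ref{t:coop} and \ref{t:poly}]\label{t:A}
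Let $\tau$ be a compactly supported probability measure on the space of polynomials of degree at least two. Suppose that $\tau$ is not purely atomic, and that no non-empty proper real algebraic subset of $\CC$ is mapped into itself by every element of $G_\tau$.
\begin{enumerate}
\item For every initial value, the upper Lyapunov exponent is almost surely at most $0$.
\item Suppose also that some element of $G_\tau$ is semi-hyperbolic. Then the upper Lyapunov exponent is almost surely below a negative constant, for every initial value. There are finitely many minimal sets, and almost every orbit converges to one of them. The transition operator is quasi-compact on a H\"older space. The probability $T_{\infty,\tau}$ of tending to $\infty$ is H\"older continuous on $\CCI$. Almost every random Julia set has zero area.
\end{enumerate}
\end{thm}

The extra assumption in (2) holds, for instance, when one map in the support is hyperbolic. In the usual model of additive noise, the algebraic condition is elementary.

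\begin{cor}[see Corollary \ref{c:add}]
Let $f$ be a polynomial of degree at least two and let $\omega_1,\omega_2,\ldots$ be bounded i.i.d.\ complex random variables whose law is not purely atomic. Then Theorem \ref{t:A} applies to $z_n=f(z_{n-1})+\omega_n$, unless all the maps of the system preserve one straight line. For $z_n=z_{n-1}^2+\omega_n$ it applies unless the noise is real.
\end{cor}

Both statements follow from a rigidity theorem for rational maps.

\begin{thm}[see Theorem \ref{t:main}]\label{t:B}
Let $\tau$ be a compactly supported probability measure on the space of rational maps of degree at least two, and suppose that it is not purely atomic. Let $\nu$ be an ergodic stationary measure whose support $L$ is not $\CCI$ and does not lie in a proper real algebraic set. Then the Lyapunov exponent of $\nu$ is at most $0$. It is strictly negative if $L$ is minimal and $G_\tau$ contains a semi-hyperbolic map with non-empty Fatou set.
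\end{thm}

For invertible conformal maps and for circle homeomorphisms, contraction follows from the absence of an invariant measure \cite{DK,Ma}. Non-invertible maps behave differently; see \cite{GK} for recent examples. In form, Theorem \ref{t:B} resembles the classifications of stationary measures by Benoist--Quint \cite{BQ} and Brown--Rodriguez Hertz \cite{BRH}, but the proof does not use their drift argument. It has three parts.

First, each map sends the blow-ups of $L$ at a point into the blow-ups at the image point. Summing over all scales, we show that this inclusion is almost surely an equality. Two nearby maps then force the blow-ups to be invariant under a translation. This excludes positive exponents, and it shows that $L$ is not porous. The argument is a set-theoretic relative of entropy growth under convolution \cite{Ho}; compare also the weak tangents of \cite{FHOR} and the work \cite{T} on circle maps.

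Second, suppose that $L$ contains an attracting fixed point of some element of $G_\tau$. We show that one long word which contracts little is enough to put an open disc inside $L$. The construction is a covering argument of blender type \cite{BD}. It uses perturbations of the letters at widely separated scales, so it needs no information about the size of the support.

Third, if no such word exists, a renewal argument shows that the exponent is negative.

Two cases are not settled here. The proofs do not apply when $\tau$ is carried by the isolated points of its support, and in particular when $\tau$ is finitely supported. Also, without the semi-hyperbolic element we do not exclude the exponent $0$ on a minimal set which is non-porous and contains no attracting cycle of any element of $G_\tau$.

Section \ref{Pre} fixes the notation and Section \ref{Results} states the results in full. Section \ref{Tools} contains general lemmas, Section \ref{Proofs} the proofs, and Section \ref{Examples} examples.

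\section{Preliminaries}\label{Pre}

We follow the notation of \cite{S1}. The spaces of rational maps and of polynomials of degree at least two are $\Ratp$ and $\mathcal P$. The compactly supported Borel probability measures on a space $Y$ form the set $\Mc(Y)$. We write $d$ for the spherical distance, $B(x,r)$ for spherical discs, $\|g'\|$ for the spherical derivative and $D(x,r)$ for Euclidean discs. We put $\DD_r=D(0,r)$, $\DD=\DD_1$ and $\NN_0=\NN\cup\{0\}$.

\begin{df}
Let $\tau\in\Mc(\Ratp)$. We put $\G=\supp\tau$, and $G=G_\tau$ is the semigroup generated by $\G$. Its Fatou set $F(G)$ is the largest open set on which $G$ is normal, and $J(G)=\CCI\setminus F(G)$. A set $K$ is \emph{invariant} if $g(K)\subset K$ for all $g\in G$. A \emph{minimal set} is a minimal non-empty compact invariant set. A \emph{sink} is an attracting or superattracting fixed point of an element of $G$.
\end{df}

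The set $F(G)$ is invariant. Every orbit in a minimal set is dense in it, and an infinite minimal set is perfect. If $L\ne\CCI$ is compact and invariant, then its interior lies in $F(G)$, by Montel's theorem.

\begin{df}
We give $\G^{\NN}$ the measure $\tilde\tau=\tau^{\otimes\NN}$. For $\g\in\G^{\NN}$ we put $\g_{n,1}=\g_n\circ\cdots\circ\g_1$. When an initial value $x=x_0$ is given, we put $x_n=\g_{n,1}(x)$. The set of points at which $\{\g_{n,1}\}$ is not normal is $J_\g$. The transition operator is $M_\tau\varphi(z)=\int\varphi(g(z))\,d\tau(g)$. For a minimal set $L$, the probability that $d(\g_{n,1}(z),L)\to0$ is $T_{L,\tau}(z)$. The span of the continuous eigenfunctions of $M_\tau$ with eigenvalues of modulus one is $U_\tau$.
\end{df}

\begin{df}
A probability measure $\nu$ on $\CCI$ is \emph{stationary} if $\nu=\int g_*\nu\,d\tau(g)$. Its \emph{Lyapunov exponent} is
\[\chi(\nu)=\iint\log\|g'(x)\|\,d\nu(x)\,d\tau(g)\in[-\infty,\infty).\]
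A non-empty compact invariant set is \emph{contracting} if $\chi(\nu)<0$ for every stationary measure $\nu$ on it.
\end{df}

The support of a stationary measure is invariant. Hence every stationary measure on a minimal set has full support in it. In the definition of a contracting set it is enough to consider ergodic measures. If $\supp\nu\subset\CC$, then $\chi(\nu)$ may be computed with the Euclidean derivative.

\begin{df}
Let $\G'$ be the set of non-isolated points of $\G$. We call $\tau$ \emph{non-discrete} if $\tau(\G')>0$.
\end{df}

Since $\G\setminus\G'$ is countable, a measure which is not purely atomic is non-discrete.

\begin{df}
A set $E\subset\CCI$ is \emph{Zariski dense} if no non-zero real polynomial in $\operatorname{Re}z$ and $\operatorname{Im}z$ vanishes on $E\cap\CC$. It is \emph{porous} if there is $c>0$ such that every disc of radius $r\le1$ contains a disc of radius $cr$ disjoint from $E$. We say that $G$ satisfies \emph{condition (P)} if some element of $G$ has a porous Julia set and no rotation domain.
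\end{df}

These notions are invariant under M\"obius conjugation.

\begin{rem}\label{r:P}
A rational map is semi-hyperbolic if it has no parabolic cycle and no recurrent critical point in its Julia set. Such a map has no rotation domain, and its Julia set is porous unless it equals $\CCI$ (see \cite{CJY,PU}). So (P) holds if $G$ contains a semi-hyperbolic map with non-empty Fatou set.
\end{rem}

\section{Results}\label{Results}

\subsection{Lyapunov exponents}

\begin{thm}\label{t:main}
Let $\tau\in\Mc(\Ratp)$ be non-discrete. Let $\nu$ be an ergodic stationary measure whose support $L$ is Zariski dense and different from $\CCI$.
\begin{enumerate}
\item We have $\chi(\nu)\le0$.
\item If $L$ is porous, then $\chi(\nu)=-\infty$.
\item If $L$ is minimal and contains a sink, then $L$ is contracting.
\item If $L$ is minimal and $G$ satisfies (P), then $L$ is contracting.
\end{enumerate}
\end{thm}

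\subsection{Disappearance of chaos}

\begin{thm}[Cooperation principle]\label{t:coop}
Let $\tau\in\Mc(\Ratp)$ be non-discrete and let $G$ satisfy (P). Suppose that every minimal set which is not Zariski dense is contracting. Then either every $G$-orbit is dense in $\CCI$, or all of the following hold.
\begin{enumerate}
\item There are finitely many minimal sets, and $\sum_LT_{L,\tau}\equiv1$.
\item There is $b<0$ such that for every $z\in\CCI$ and $\tilde\tau$-a.e.\ $\g$ we have
$\limsup_n\frac1n\log\|\g_{n,1}'(z)\|\le b$,
and $\diam\g_{n,1}(B)\to0$ for some disc $B$ about $z$.
\item There are $\alpha,\lambda\in(0,1)$ and $C>0$ such that $U_\tau$ is a finite-dimensional subspace of $C^\alpha(\CCI)$ and, for a bounded projection $\pi$ onto $U_\tau$,
\[\|M_\tau^n(\varphi-\pi\varphi)\|_{C^\alpha}\le C\lambda^n\|\varphi\|_{C^\alpha}\qquad(\varphi\in C^\alpha(\CCI),\ n\in\NN).\]
For every $\varphi\in C(\CCI)$ the sequence $\{M_\tau^n\varphi\}$ is equicontinuous.
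\item Each $T_{L,\tau}$ belongs to $C^\alpha(\CCI)$ and is locally constant on $F(G)$.
\item For $\tilde\tau$-a.e.\ $\g$, the set $J_\g$ has zero area.
\end{enumerate}
\end{thm}

By \cite[Lemma 4.2]{S1}, the last assertion of (3) says that $J_{meas}(\tau)=\emptyset$ in the notation of that paper.

\subsection{Polynomials and additive noise}

\begin{thm}\label{t:poly}
Let $\tau\in\Mc(\mathcal P)$ be non-discrete. Suppose that no non-empty proper real algebraic subset of $\CC$ is invariant. Then for every $z\in\CCI$ we have $\limsup_n\frac1n\log\|\g_{n,1}'(z)\|\le0$ almost surely. If $G$ satisfies (P), then statements (1)--(5) of Theorem \ref{t:coop} hold.
\end{thm}

\begin{cor}\label{c:add}
Let $f\in\mathcal P$, and let $\tau\in\Mc(\mathcal P)$ be non-discrete with $\G\subset\{f+t\mid t\in\CC\}$. If no straight line is invariant, then the conclusions of Theorem \ref{t:poly} hold. For $f(z)=z^2$, an invariant line exists only if $\G\subset\{z^2+t\mid t\in\RR\}$.
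\end{cor}

\section{Tools}\label{Tools}

In this section $\tau\in\Mc(\Ratp)$. The first two lemmas are standard. A general treatment of contraction on average is given in \cite{BM}.

\begin{lem}\label{l:mart}
Let $K$ be a non-empty compact invariant set and let $b\in\RR$. Suppose that $\chi(\nu)<b$ for every stationary measure $\nu$ on $K$. Then there are $\eta,r,C>0$ such that, for every $x\in K$, the sums $S_n=\sum_{j=1}^n\log(\|\g_j'(x_{j-1})\|+\eta)$ have the following properties.
\begin{enumerate}
\item $S_n\le nb+C+Z_n$, where $Z_n$ is a martingale with $Z_0=0$ and with increments bounded by $C$.
\item If $\rho e^{S_m}\le r$ for $0\le m<n$, then $\g_{n,1}(\overline{B(x,\rho)})\subset\overline{B(x_n,\rho e^{S_n})}$.
\end{enumerate}
If $K\subset\CC$, the same holds for the Euclidean metric.
\end{lem}

\begin{proof}
Put $\varphi_\eta(x)=\int\log(\|g'(x)\|+\eta)\,d\tau(g)$. The stationary measures on $K$ with $\int\varphi_\eta\,d\nu\ge b$ form compact sets, which decrease to the empty set as $\eta\downarrow0$. Fix $\eta$ for which this set is empty. Limits of Ces\`aro averages are stationary, so $\frac1N\sum_{k<N}M_\tau^k\varphi_\eta\le b$ on $K$ for some $N$. The function $\psi=\frac1N\sum_{k<N}\sum_{i<k}M_\tau^i\varphi_\eta$ then satisfies $\varphi_\eta\le b+\psi-M_\tau\psi$ on $K$. Statement (1) follows with
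\[Z_n=S_n+\sum_{j=1}^n\bigl(\psi(x_j)-M_\tau\psi(x_{j-1})-\varphi_\eta(x_{j-1})\bigr).\]
Since $\G$ is compact, there is $r>0$ such that $d(g(x),g(y))\le(\|g'(x)\|+\eta)d(x,y)$ for $g\in\G$ and $d(x,y)\le r$. This gives (2).
\end{proof}

\begin{lem}\label{l:contr}
Let $K$ be contracting. There are $b<0$, $r>0$, $\alpha,\theta\in(0,1)$ and $N\in\NN$ such that the following hold for every $x\in K$.
\begin{enumerate}
\item Almost surely $\limsup_n\frac1n\log\|\g_{n,1}'(x)\|\le b$, and $\diam\g_{n,1}(B)\to0$ for some disc $B$ about $x$. With probability at least $1/2$ we can take $B=B(x,r)$.
\item $\EE\,d(\g_{N,1}(x),\g_{N,1}(y))^\alpha\le\theta\,d(x,y)^\alpha$ whenever $d(x,y)\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\chi$ is upper semicontinuous, so Lemma \ref{l:mart} applies with some $b<0$. Azuma's inequality shows that $Z_n/n\to0$ almost surely, and that $\sup_nS_n$ is bounded in probability, uniformly in $x$. This gives (1). Choose $N$ with $Nb+C\le-1$. Then $S_N$ is uniformly bounded and $\EE S_N\le-1$. Hence $\EE e^{\alpha S_N}\le1-\alpha/2$ for small $\alpha$, which gives (2).
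\end{proof}

\begin{lem}\label{l:sink}
Let $L$ be an infinite minimal set.
\begin{enumerate}
\item If a sequence in $G$ converges uniformly to a constant on a disc which meets $L$, then $L$ contains a sink.
\item If $L$ contains a sink, then the sinks in $L$ with non-zero multiplier are dense in $L$.
\item If $L$ contains a sink and meets $F(G)$, then $L$ is contracting.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g_n\to c$ on the disc $V$. Then $c\in L$, so $g(c)\in V$ for some $g\in G$. For large $n$, the map $g\circ g_n$ sends $V$ into a compact subset of $V$. Its fixed point in $V$ attracts $V\cap L$, and so belongs to $L$.

(2) Let $a\in L$ be a sink of $u\in G$. Take a small disc $V$ about $a$ in its basin such that $u$ maps $V\setminus\{a\}$ into itself without critical points. Let $g_2\in G$ and $y=g_2(a)$; such points $y$ are dense in $L$. Since $L$ is perfect, there is $g_1\in G$ with $g_1(y)\in V\setminus\{a\}$. For large $k$, the map $g_2\circ u^k\circ g_1$ has a sink $z_k\in L$, and $z_k\to y$. The points $u^k(g_1(z_k))$ tend to $a$ and differ from $a$. Hence $z_k\ne y$ for large $k$. Critical points are isolated, so the multiplier at $z_k$ is not zero for large $k$.

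(3) By (2) there is a sink $a\in L\cap F(G)$. Let $\nu$ be an ergodic stationary measure on $L$. The invariant set $F(G)$ has positive measure, so it has full measure. No element of $G$ expands the hyperbolic metrics of the components of $F(G)$. A word close to the one defining $a$, applied at a point close to $a$, contracts them by a definite factor. By Birkhoff's theorem this event has positive frequency along almost every orbit, so the hyperbolic derivative decays exponentially. At the times when the orbit returns to a fixed compact subset of $F(G)$, the spherical derivative is comparable with the hyperbolic one. Hence $\chi(\nu)<0$.
\end{proof}

We now attach a vector field to each $h\in\G'$. Fix a coordinate $z$ on $\CCI$. Choose $h_j\in\G\setminus\{h\}$ with $h_j\to h$, and let $\delta_j$ be the distance from $h_j$ to $h$ in a chart of the manifold $\Ratp$. After passing to a subsequence,
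\begin{equation}\label{e:X}
\frac{h_j-h}{\delta_j}\longrightarrow h'X_h
\end{equation}
locally uniformly in $\CC$ away from the poles of $h$. Here $X_h$ is a rational function which is not identically zero, and its degree is bounded in terms of $\G$. We fix one such choice for each $h\in\G'$.

\begin{lem}\label{l:trans}
Let $L\subset\CC$ be the support of an ergodic stationary measure, and suppose that $L$ is Zariski dense. Let $X\not\equiv0$ be a rational function. Then there are $w\in G$ and $x\in L$ such that $w'(x)\ne0$ and the numbers $X(x)$ and $X(w(x))/w'(x)$ are finite and linearly independent over $\RR$.
\end{lem}

\begin{proof}
Suppose not. For each $w\in G$, the rational function $w'X/(X\circ w)$ is then real on $L$, apart from finitely many points. By Zariski density it is a non-zero constant $c_w$. So the form $\omega=dz/X$ satisfies $w^*\omega=c_w\omega$, and
\[\operatorname{ord}_z\omega+1=\deg_z(w)\,(\operatorname{ord}_{w(z)}\omega+1)\qquad(z\in\CCI).\]
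The set $E$ of poles of $\omega$ is therefore finite and completely invariant under every $w\in G$. It has at most two points, and these are periodic critical points of $w$. The formula now shows that the poles are simple. As $\omega$ has degree $-2$, there are exactly two of them.

In a coordinate with $E=\{0,\infty\}$, each element of $G$ has the form $cz^{\pm k}$ with $k\ge2$. It acts on $\log|z|$ as an expanding affine map. The stationary measure gives no mass to $E$, since it is ergodic and $L$ is infinite. All orbits starting near $E$ converge to $E$, so $L\cap E=\emptyset$. Thus $\{\log|z|\mid z\in L\}$ is a bounded set invariant under an expanding affine map, and is a single point. Then $L$ lies in a circle, which is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

In subsections \ref{s:blow}--\ref{s:neg}, the measures $\tau,\nu$ and the set $L$ are as in Theorem \ref{t:main}. After a M\"obius conjugation we have $L\subset\CC$, and we use the Euclidean metric. The elements of $\G$ are holomorphic and uniformly bounded on a fixed neighborhood of $L$. Let $\Lambda\ge2$ bound their derivatives on a smaller neighborhood. The letters $C$ and $c$ denote positive constants whose values may change.

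\subsection{Blow-ups, and the proof of Theorem \ref{t:main}(1) and (2)}\label{s:blow}

Throughout this subsection we assume $\chi(\nu)>-\infty$. Then $\log|g'(x)|$ is integrable with respect to $\tau\otimes\nu$.

For $x\in L$ and $r\in\CC\setminus\{0\}$ put
\[d_{x,r}(\zeta)=\dist\bigl(\zeta,(L-x)/r\bigr)\qquad(\zeta\in\CC).\]
These functions are $1$-Lipschitz and vanish at $0$. We say that closed sets converge if their distance functions converge locally uniformly. A pair $(g,x)\in G\times L$ is \emph{regular} if $g'(x)\ne0$ and
\[d_{x,r}-d_{g(x),\,g'(x)r}\longrightarrow0\quad\text{locally uniformly as }r\to0.\]
If $(g_1,x)$ and $(g_2,g_1(x))$ are regular, then so is $(g_2\circ g_1,x)$.

\begin{lem}\label{l:reg}
For $\tau\otimes\nu$-a.e.\ $(g,x)$, the pair $(g,x)$ is regular.
\end{lem}

\begin{proof}
By rotation it is enough to consider $r>0$. For $g\in\G$ and $x,y\in L$ we have
$|g(y)-g(x)-g'(x)(y-x)|\le C|y-x|^2$.
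Let $y$ be a point of $L$ nearest to $x+r\zeta$. Then $|y-x|\le2r|\zeta|$ and $g(y)\in L$. So, if $g'(x)\ne0$,
\begin{equation}\label{e:incl}
d_{g(x),g'(x)r}(\zeta)\le d_{x,r}(\zeta)+Cr|\zeta|^2/|g'(x)|.
\end{equation}
Define the bounded functions
\[\Theta(x,r)=\int_\CC e^{-|\zeta|^2}d_{x,r}\,dA,\qquad
E(g,x,r)=\int_\CC e^{-|\zeta|^2}\,\bigl|d_{x,r}-d_{g(x),g'(x)r}\bigr|\,dA,\]
where $dA$ is area in $\zeta$. The weight is radial, so (\ref{e:incl}) gives
\[E(g,x,r)\le\Theta(x,r)-\Theta(g(x),|g'(x)|r)+C\min\{1,\,r/|g'(x)|\}.\]
Integrate over $r\in[\varepsilon,1]$ against $dr/r$, and change variables in the second term. We obtain
\[\int_\varepsilon^1E(g,x,r)\frac{dr}r\le\int_\varepsilon^1\bigl(\Theta(x,r)-\Theta(g(x),r)\bigr)\frac{dr}r+C\bigl(1+\bigl|\log|g'(x)|\bigr|\bigr).\]
By stationarity, the first term on the right has mean zero with respect to $\tau\otimes\nu$. Letting $\varepsilon\to0$, we see that $\int_0^1E(g,x,r)\,dr/r<\infty$ for almost every $(g,x)$.

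Such a pair is regular. Indeed, suppose that the two distance functions differ by at least $c$ at a point of a fixed disc, for arbitrarily small $r$. They are $1$-Lipschitz and $d_{x,sr}(\zeta)=d_{x,r}(s\zeta)/s$. So $E(g,x,\cdot)$ is bounded below on each corresponding interval $[r,2r]$, and the integral diverges.
\end{proof}

\begin{prop}\label{p:lattice}
There are a sequence $\delta_j\to0$, a set $A\subset L$ with $\nu(A)>0$, and a compact set $\mathcal K$ of real bases of $\CC$ with the following property. For every $x\in A$ there is $(X_1,X_2)\in\mathcal K$ such that every subsequential limit of $(L-x)/\delta_j$ contains $\NN_0X_1+\NN_0X_2$.
\end{prop}

\begin{proof}
Since $\tau(\G')>0$, Lemma \ref{l:reg} gives $h\in\G'$ such that $(h,x)$ is regular for $\nu$-a.e.\ $x$. Let $h_j$, $\delta_j$ and $X=X_h$ be as in (\ref{e:X}).

Suppose that $(h,x)$ is regular and that $(L-x)/\delta_j\to Y$ along a subsequence. Let $\zeta\in Y$, and choose $y_j\in L$ with $(y_j-x)/\delta_j\to\zeta$. Then $h_j(y_j)\in L$ and
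\[\frac{h_j(y_j)-h(x)}{h'(x)\delta_j}\longrightarrow\zeta+X(x).\]
By regularity, $(L-h(x))/(h'(x)\delta_j)$ also converges to $Y$. Hence
\begin{equation}\label{e:transl}
Y+X(x)\subset Y.
\end{equation}
Suppose further that $(w,x)$ and $(h,w(x))$ are regular. Then $(L-w(x))/\delta_j\to w'(x)Y$. Applying (\ref{e:transl}) at $w(x)$, we get $Y+X(w(x))/w'(x)\subset Y$.

By Lemma \ref{l:trans}, there are $k\in\NN$ and a non-empty open subset of $\G^k\times L$ on which the pair
\[(X_1,X_2)=\bigl(X(x),\ X(w(x))/w'(x)\bigr),\qquad w=\g_{k,1},\]
stays in a compact set of real bases. This open set has positive $\tau^{\otimes k}\otimes\nu$-measure. By stationarity and Lemma \ref{l:reg}, the three pairs $(h,x)$, $(w,x)$ and $(h,w(x))$ are regular almost everywhere on it. Since $0\in Y$, the proposition follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
If $L$ is porous, then the complement of any blow-up limit of $L$ contains a disc of radius $cR$ inside every disc of radius $R$. A set containing $\NN_0X_1+\NN_0X_2$ fails this for large $R$. So Proposition \ref{p:lattice} shows that $\chi(\nu)>-\infty$ is impossible.
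\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
Suppose that $\chi=\chi(\nu)>0$. Let $(\Omega,\PP,\sigma)$ be the natural extension. Its points are two-sided sequences $\omega=(\g_n,x_n)_{n\in\mathbb Z}$ with $x_n=\g_n(x_{n-1})$, and $\sigma$ is the shift. Put $D_n(\omega)=|\g_{n,1}'(x_0)|$.

Let $\Omega_\rho$ be the set of $\omega$ for which every inverse branch along the past $(x_{-n})$ is defined and univalent on $D(x_0,\rho)$, with values in $\CC$. Then $\PP(\Omega_\rho)\to1$ as $\rho\to0$. We recall the usual reason. Almost surely $\log|\g_{-n+1}'(x_{-n})|=o(n)$ and $\log D_n(\sigma^{-n}\omega)=n\chi+o(n)$. A map $g\in\G$ is univalent on $D(x,s)$ for $x\in L$ and $s\le c|g'(x)|$, with distortion $1+O(s/|g'(x)|)$. By induction, the pull-backs of a sufficiently small disc about $x_0$ shrink exponentially, and the distortion errors are summable.

For $R>1$ let $n(R)$ be the first $n$ with $D_n\ge R$. Then $D_{n(R)}\le\Lambda R$. Let $A$ be as in Proposition \ref{p:lattice}.

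\smallskip\noindent\emph{Claim.} There is $\rho>0$ such that $\PP(x_0\in A,\ \sigma^{n(R)}\omega\in\Omega_\rho)\ge\nu(A)/2$ for every $R>1$.
\smallskip

Choose $C_1$ so that the set
\[\Omega'=\{\omega\mid D_n(\sigma^{-n}\omega)\ge e^{n\chi/2}/C_1\text{ for all }n\ge0\}\]
has measure at least $1-\nu(A)/4$. For a given $\omega$, consider the $n\ge0$ such that $\sigma^{-n}\omega\in\Omega'$ and $D_n(\sigma^{-n}\omega)\in[R,\Lambda R]$. Any two of them, $n<n'$, satisfy $e^{(n'-n)\chi/2}\le C_1\Lambda$. So their number is at most a constant $C_2$ independent of $R$. By the invariance of $\PP$,
\[\PP(\omega\in\Omega',\ \sigma^{n(R)}\omega\notin\Omega_\rho)
\le\sum_{n\ge0}\PP\bigl(\omega\notin\Omega_\rho,\ \sigma^{-n}\omega\in\Omega',\ D_n(\sigma^{-n}\omega)\in[R,\Lambda R]\bigr)
\le C_2\,\PP(\Omega\setminus\Omega_\rho).\]
This proves the claim.

Fix $m\in\NN$ and put $R_j=1/(m\delta_j)$. By the claim, there is $\omega$ with $x_0\in A$ and $\sigma^{n(R_j)}\omega\in\Omega_\rho$ for infinitely many $j$. For these $j$, Koebe's theorem shows that
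\[\zeta\longmapsto\g_{n(R_j),1}(x_0+m\delta_j\zeta)\]
is univalent on the disc $\Delta=\DD_{\rho/(4\Lambda)}$. Its value at $0$ lies in $L$, and its derivative at $0$ has modulus in $[1,\Lambda]$. Such maps form a compact family. By Proposition \ref{p:lattice} and the invariance of $L$, a limit map sends $\Delta\cap\frac1m(\NN_0X_1+\NN_0X_2)$ into $L$, for some $(X_1,X_2)\in\mathcal K$.

Now let $m\to\infty$ and take another limit. We obtain a univalent map which sends an open sector of $\Delta$ into $L$. So $L$ has non-empty interior. This interior has positive $\nu$-measure and lies in $F(G)$, where the derivatives of the elements of $G$ are locally bounded. This contradicts $\chi>0$.
\end{proof}

\subsection{Words which contract little}\label{s:blend}

In this subsection we assume that
\begin{equation}\label{e:standing}
\text{$L$ is minimal and contains a sink,}\qquad L\subset J(G),\qquad\chi(\nu)>-\infty.
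\end{equation}
In particular $L$ has empty interior. For $a\in L$ put $O(a)=\{g(a)\mid g\in G,\ g'(a)\ne0\}$.

\begin{lem}\label{l:nonreal}
There is a sink $a\in L$ with non-real multiplier such that $O(a)$ is dense in $L$.
\end{lem}

\begin{proof}
Fix $h\in\G'$. Let $L^*$ be the set of points of $L$ at which $h'$ and $h'X_h$ do not vanish. Its complement in $L$ is finite. If $a\in L^*$, then $O(a)$ contains $h_j(a)$ for all large $j$, so $O(a)$ is infinite. The set of accumulation points of $O(a)$ is invariant, because each element of $G$ is finite-to-one and has finitely many critical points. By minimality, $O(a)$ is dense in $L$.

Suppose that every sink in $L^*$ has real multiplier. By Lemma \ref{l:sink}(2), some $u\in G$ has a sink $a\in L^*$ with multiplier $\mu\ne0$. Let $\mathcal B$ be its immediate basin and let $H:\mathcal B\to\CC$ be the Koenigs function, so that $H\circ u=\mu H$. We use $H$ as a coordinate on a small neighborhood $V$ of $a$.

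Let $g\in G$ satisfy $g(0)\in V$. For large $k$, the map $u^k\circ g$ has a sink $z_k\in L^*$, and $z_k\to0$. Its multiplier is $\mu^kg'(z_k)$. Hence $g'(0)$ is real. Apply this to $g_1$ and to $g\circ g_1$, where $g_1(0)$ is close to $0$ and $g_1'(0)\ne0$. We find that $g'$ is real on $O(a)$ near $0$, and therefore on $L$ near $0$.

Take $x$ in the set $A$ of Proposition \ref{p:lattice}, and $g_2\in G$ with $g_2(x)$ close to $0$. The holomorphic function $g'\circ g_2$ is real on $L$ near $x$. If it were not constant, the blow-ups of $L$ at $x$ would lie in finitely many lines, contrary to that proposition. Hence $g$ is affine in the coordinate $H$. That is, $H\circ g=\ell\circ H$ near $a$ for an affine map $\ell$.

Every component $W$ of a set $\{|H|<R\}$ is relatively compact in $\mathcal B$. Indeed, for small $\varepsilon$ and large $k$, the set $u^k(W)$ lies in the component of $\{|H|<\varepsilon\}$ containing $a$, which is a small disc. Now continue the identity $H\circ g=\ell\circ H$ along any path in $\mathcal B$ starting at $a$. The right side is bounded on the path, so the image of the path under $g$ cannot reach $\partial\mathcal B$. Thus $g(\mathcal B)\subset\mathcal B$ whenever $g\in G$ and $g(a)\in V$.

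By minimality, finitely many sets $g_i^{-1}(V)$ with $g_i\in G$ cover $L$. So every $w\in G$ satisfies $w(\mathcal B)\subset g_i^{-1}(\mathcal B)$ for some $i$. Montel's theorem gives $a\in F(G)$, which contradicts (\ref{e:standing}).
\end{proof}

Fix such a sink $a$, an element $u\in G$ for which it is attracting, and the multiplier $\mu\notin\RR$. Using a suitably scaled Koenigs coordinate, we identify a small neighborhood of $a$ with $\DD_3$, so that $a=0$ and $u(z)=\mu z$.

Let $P=\g_n\circ\cdots\circ\g_1$ with $\g_i\in\G$, and suppose that $P$ is univalent on $\DD_2$. We call the letter $\g_i$ \emph{free} if $\g_i\in\G'$ and the set $\g_{i-1}\circ\cdots\circ\g_1(\DD_2)$ contains neither $\infty$ nor a zero or pole of $X_{\g_i}$.

\begin{prop}\label{p:blender}
There is a constant $C_*$ with the following property. Suppose that the word $P$ is univalent on $\DD_2$, that $P(\DD_2)\subset\DD_{1/4}$, and that $|P'(0)|=e^{-t}$. Then $P$ has at most $C_*(t+1)$ free letters.
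\end{prop}

\begin{proof}
Since $\mu\notin\RR$, there is $q\in\NN$ such that any $q$ consecutive powers of $\mu$ include one whose argument is within $\pi/3$ of any prescribed angle. Put
\[K=2e|\mu|^{-q},\qquad B=\lceil1000K\rceil,\qquad T_0=\lceil t+C_0\rceil,\qquad N=96BT_0,\]
where $C_0\ge1$ is a constant, independent of $P$, which is fixed in Step 3. We suppose that $P$ has $N$ free letters, and we show that $L$ contains a disc. This contradicts (\ref{e:standing}). Below, $\varepsilon>0$ is a small absolute constant.

\smallskip\noindent\emph{Step 1: perturbing the letters.}
Number the free letters $1,\ldots,N$. Let $h$ be the $i$-th of them, and let $\psi$ be the part of $P$ which is applied before it. By (\ref{e:X}), replacing $h$ by $h_j$ changes $P$ by $\delta_j(V_i+o(1))$, where
\[V_i=P'\cdot\frac{X_h\circ\psi}{\psi'}.\]
The maps $P$ and $\psi$ are univalent on $\DD_2$, and $\psi$ omits every zero and pole $p$ of $X_h$. By Koebe's theorems, $P''/P'$, $\psi''/\psi'$ and $\psi'/(\psi-p)$ are bounded on $\DD$ by absolute constants. So $|V_i'/V_i|\le C$ on $\DD$, where $C$ depends only on the degrees of the elements of $\G$.

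Fix $\rho\in(0,1/4)$, independent of $P$, such that on $\DD_\rho$ we have $|V_i/V_i(0)-1|<\varepsilon$ for all $i$, and $|\Phi'/\Phi'(0)-1|<\varepsilon$ for every univalent $\Phi:\DD\to\CC$. Fix $k_0$ with $|\mu|^{k_0}<\rho$.

For each free letter choose one replacement $h_j$, with $j$ large. For $S\subset\{1,\ldots,N\}$, let $P_S\in G$ be the word in which the letters in $S$ have been replaced. If the replacements are close enough to the original letters, then every $P_S$ is univalent on $\DD$, maps $\DD$ into $\DD_{1/2}$, and satisfies $|P_S'(0)|\ge e^{-t}/2$. Moreover there are numbers $\xi_i\ne0$ such that, for $i\notin S$ and $z\in\DD_\rho$,
\begin{equation}\label{e:cube}
P_{S\cup\{i\}}(z)-P_S(z)=\xi_i\,(1+O(\varepsilon)),\qquad
\bigl|P_{S\cup\{i\}}'(z)/P_S'(z)-1\bigr|\le C_P|\xi_i|.
\end{equation}
The constant $C_P\ge1$ depends on $P$ but not on the replacements.

Write $|\xi_i|=e^{-a_i}$. We choose the replacements one after another, so that $a_1$ and all the ratios $a_{i+1}/a_i$ are as large as we wish. In particular we require
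\begin{equation}\label{e:small}
C_P\sum_{i=1}^N(a_i+1)e^{-a_i}<\varepsilon.
\end{equation}

\smallskip\noindent\emph{Step 2: distributing sizes and directions.}
Consider the $96T_0$ pairs $(s,\vartheta)$ with
\[s\in\Bigl\{\frac{m+1/2}{4T_0}\Bigm|0\le m<4T_0\Bigr\},\qquad\vartheta\in\Bigl\{\frac{m\pi}{12}\Bigm|0\le m<24\Bigr\}.\]
Assign such a pair $(s_i,\vartheta_i)$ to each $i$, using every pair $B$ times. If the $a_i$ grow fast enough, a nested-interval argument in the variable $1/T$ gives $T\in[T_0,2T_0]$ and integers $b_i$ with
\begin{equation}\label{e:T}
|a_i-(b_i+s_i)T|<1/10\qquad(1\le i\le N).
\end{equation}
The $b_i$ also grow fast. The same argument therefore gives $\beta\in\RR$ such that
\begin{equation}\label{e:beta}
\arg\xi_i-b_i\beta\ \text{ is within $\varepsilon$ of $\vartheta_i$ modulo $2\pi$}\qquad(1\le i\le N).
\end{equation}

For $j\ge1$, we say that the pair $(j,i)$ has \emph{level} $jT+a_i$ and \emph{direction} $j\beta+\arg\xi_i$. Fix an integer $\ell_0>a_N+T$.

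Let $\ell\ge\ell_0$ be an integer. The numbers $(n+s)T$, with $n\in\mathbb Z$ and $s$ as above, are spaced at most $1/2$ apart. Choose one of them in $[\ell+1/4,\ell+3/4]$. Let $I_\ell$ be the set of the $24B$ pairs $(n-b_i,i)$ with $s_i=s$. By (\ref{e:T}), their levels lie in $(\ell,\ell+1)$. In particular, the sets $I_\ell$ are disjoint. By (\ref{e:beta}), their directions are within $\varepsilon$ of $n\beta+\vartheta_i$. Hence
\begin{equation}\label{e:dirs}
\text{every angle is within $\pi/24+\varepsilon$ of the directions of at least $B$ pairs in $I_\ell$.}
\end{equation}

\smallskip\noindent\emph{Step 3: two operations.}
We work with finite compositions
\[z=F_1\circ\cdots\circ F_J(0)\in L,\qquad F_j=u^{k_j}\circ P_{S_j},\qquad k_j\ge k_0.\]
Each $F_j$ maps $\DD$ univalently into $\DD_\rho$. Put $\Pi_j=(F_1\circ\cdots\circ F_{j-1})'(0)\,\mu^{k_j}$.

To \emph{append} the $j$-th block, we set $S_j=\emptyset$ and choose $k_j$ so that
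\begin{equation}\label{e:Pi}
|\mu|^qe^{-jT}\le|\Pi_j|\le e^{-jT},\qquad\arg\Pi_j\text{ is within $\pi/3$ of }j\beta.
\end{equation}
This is possible by the choice of $q$. Suppose that $j=1$, or that $|\Pi_{j-1}|\ge\frac12|\mu|^qe^{-(j-1)T}$. Then $|\mu|^{k_j}\le8|\mu|^{-q}e^{t-T}$. We fix $C_0$ so that this forces $k_j\ge k_0$.

To \emph{switch} a pair $(j,i)$ with $j\le J$ and $i\notin S_j$, we add $i$ to $S_j$. By (\ref{e:cube}) and the choice of $\rho$, this changes $z$ by
\begin{equation}\label{e:move}
\Pi_j\,\xi_i\,(1+O(\varepsilon)).
\end{equation}
It leaves $\Pi_{j'}$ unchanged for $j'\le j$. By (\ref{e:cube}) and Koebe's theorem, it multiplies $\Pi_{j'}$ by $1+O(C_P|\xi_i|)$ for $j'>j$.

We proceed in stages $\ell=\ell_0,\ell_0+1,\ldots$. During stage $\ell$ there are $J=\lceil\ell/T\rceil$ blocks, and only pairs in $I_\ell$ are switched. These pairs satisfy $1\le j\le J$. At the end of the stage we append a block if the next stage requires one.

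Every pair switched after the $j$-th block has been appended has level greater than $(j-1)T$. For each $i$, at most $a_i+1$ such pairs $(j',i)$ have $j'<j$. By (\ref{e:small}), all later switches together multiply $\Pi_j$ by $1+O(\varepsilon)$. So (\ref{e:Pi}) remains true up to such a factor at all times, and appending is always possible.

We conclude from (\ref{e:dirs}), (\ref{e:Pi}) and (\ref{e:move}) that, for small $\varepsilon$, the following hold throughout stage $\ell$.
\begin{itemize}
\item[(a)] Each switch moves $z$ by a distance between $e^{-\ell}/K$ and $2e^{-\ell}$.
\item[(b)] As long as fewer than $B$ switches have been made in this stage, there is for every angle an unused pair in $I_\ell$ which moves $z$ in a direction within $5\pi/12$ of that angle.
\end{itemize}

\smallskip\noindent\emph{Step 4: reaching a given point.}
Append the first $\lceil\ell_0/T\rceil$ blocks, and let $z_*$ be the resulting point. Let $y$ be any point with $|y-z_*|\le200e^{-\ell_0}$. We show by induction that we can arrange $|y-z|\le200e^{-\ell}$ at the start of each stage $\ell$.

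While $|y-z|>20e^{-\ell}$, we use (b) to move $z$ by a vector $v$ whose angle with $y-z$ is at most $5\pi/12$. By (a), $|v|\le|y-z|/10$. So the distance $|y-z|$ decreases by at least
\[|v|\cos\frac{5\pi}{12}-\frac{|v|^2}{2|y-z|}\ \ge\ \frac{|v|}5\ \ge\ \frac{e^{-\ell}}{5K}.\]
After at most $B$ switches we have $|y-z|\le20e^{-\ell}$. Appending a block moves $z$ by at most $4e^{-JT}\le4e^{-\ell}$. Since $24<200/e$, the induction continues.

Every point $z$ in this construction belongs to $L$, so $y\in L$. Thus $L$ contains a disc about $z_*$.
\end{proof}

The next statement removes the assumption of univalence. This lets us ignore the critical points in the rest of the proof.

\begin{prop}\label{p:shrink}
There are $r_1,c_1,C_1>0$ with the following property. Let $W=\g_n\circ\cdots\circ\g_1$ with $\g_i\in\G$, and suppose that $N$ of the letters lie in $\G'$. If $\diam W(\DD)\le r_1$, then $\diam W(\DD_{1/2})\le C_1e^{-c_1N}$.
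\end{prop}

\begin{proof}
Since $O(a)$ is dense in $L$, there is $g\in G$ with $g(0)\in\DD_{1/8}\setminus\{0\}$ and $g'(0)\ne0$. For large $k$, the maps $u^k$ and $g\circ u^k$ are univalent on $\DD_2$ and map it into disjoint compact subsets of $\DD_{1/4}$. Let $G_0\subset G$ be the semigroup which they generate, and let $K_0$ be its limit Cantor set. The set $K_0$ has positive Hausdorff dimension, so it is not polar. By Koebe's theorem, for every $y\in K_0$ and $\delta\in(0,1)$ there is $g_0\in G_0$ with
\begin{equation}\label{e:cyl}
g_0(\DD_2)\subset D(y,\delta),\qquad|g_0'(0)|\ge c\delta.
\end{equation}

By minimality, there are $r_1\in(0,1)$ and finitely many elements of $G$ such that every set of diameter at most $r_1$ which meets $L$ is mapped into $\DD_{1/4}$ by one of them. Let $F:\DD\to\DD_{1/4}$ be $W$ followed by such an element. Write $\diam W(\DD_{1/2})=e^{-s}$. A non-constant rational map sends a connected set of diameter $\delta$ to a set of diameter at least $c\delta^C$. Hence $\diam F(\DD_{1/2})\ge e^{-C(s+1)}$.

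The function $F'$ is bounded on $\DD_{3/4}$ by an absolute constant. The harmonic measure of $K_0$ in $\DD_{3/4}\setminus K_0$ is bounded below on $\partial\DD_{1/2}$. By the two-constants theorem \cite{R}, there is $y\in K_0$ with $|F'(y)|\ge e^{-C(s+1)}$. The map $F$ is univalent on $D(y,c|F'(y)|)$ with bounded distortion. By (\ref{e:cyl}), there is $g_0\in G_0$ such that $F\circ g_0$ is univalent on $\DD_2$ and has derivative at least $e^{-C(s+1)}$ in modulus at $0$.

Consider one of the $N$ letters $h\in\G'$ of $W$. The part of $F\circ g_0$ applied before $h$ is injective on $\DD_2$. So at most $q_0$ points of $\DD_2$ are sent by it to $\infty$ or to a zero or pole of $X_h$, where $q_0$ depends only on $\G$. Fix $2q_0$ elements of $G_0$ under which $\DD_2$ has pairwise disjoint images. For one of them, say $g_1$, the set $g_1(\DD_2)$ avoids these points for at least half of the $N$ letters.

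The word $P=F\circ g_0\circ g_1$ thus has at least $N/2$ free letters, and $|P'(0)|\ge e^{-C(s+1)}$. Proposition \ref{p:blender} gives $N\le C(s+1)$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(3) and (4)}\label{s:neg}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
Every ergodic stationary measure on $L$ has support $L$. By part (1), all stationary measures on $L$ have exponent at most $0$. Suppose that $L$ is not contracting. Then we may assume $\chi(\nu)=0$. Lemma \ref{l:sink}(3) gives $L\subset J(G)$, so (\ref{e:standing}) holds and we can use Proposition \ref{p:shrink}.

We show that $k$ steps towards the sink, which have probability $p^k$, are usually followed by contraction for a time much longer than $p^{-k}$.

\smallskip\noindent\emph{Step 1: constants.}
A power of $u$ maps $\overline\DD$ into $\DD_{1/2}$. Write it as a word of length $m$. Let $\mathcal U\subset\G^m$ be the open set of words which map $\overline\DD$ into $\DD_{1/2}$, and put $p=\tau^{\otimes m}(\mathcal U)>0$. Fix an integer $Q>2/p$, and put
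\[\theta=\tau(\G')/2,\qquad\beta=c_1\theta/2.\]
Apply Lemma \ref{l:mart} to $L$, with the Euclidean metric and with $b=\beta/(4Q)$. It provides $r$ and the sums $S_n$.

Let $n_0$ be a large integer and put $n_i=Q^in_0$. For $x\in L$, let $\mathcal R(x)$ be the set of $\g$ such that for every $i\ge0$:
\begin{itemize}
\item[(i)] at least $\theta n_i$ of the letters $\g_1,\ldots,\g_{n_i}$ lie in $\G'$;
\item[(ii)] $S_n-S_{n_i}\le\beta n_i/2$ for $n_i\le n\le n_{i+1}$.
\end{itemize}
Note that $bn_{i+1}=\beta n_i/4$. By the inequalities of Chebyshev and Doob, the probability that (i) or (ii) fails for a given $i$ is $O(1/n_i)$, uniformly in $x$. We choose $n_0$ so large that for all $x\in L$
\begin{equation}\label{e:R}
\tilde\tau\bigl(\G^{\NN}\setminus\mathcal R(x)\bigr)\le\min\Bigl\{\frac14,\frac{\beta}{4\log\Lambda}\Bigr\},
\end{equation}
and so that $C_1\le e^{\beta n_0}$ and $2e^{-\beta n_0/2}\le\min\{r,r_1\}$.

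\smallskip\noindent\emph{Step 2: contraction after a visit to the sink.}
Let $z\in L\cap\DD_{1/2}$ and $g_1,\ldots,g_k\in\mathcal U$. Put
\[x=g_1\circ\cdots\circ g_k(z),\qquad\Delta_i=g_1\circ\cdots\circ g_i(\DD)\quad(i\le k).\]
The sets $\Delta_i$ decrease and contain $x$. By the Schwarz lemma, $\diam\Delta_i\le C2^{-i}$. So there is $i_0$, independent of $k$, $z$ and the $g_i$, such that $\diam\g_{n_0,1}(\Delta_{i_0})\le e^{-\beta n_0}$ for every $\g$. Let $k>i_0$ and $\g\in\mathcal R(x)$. We claim that
\begin{equation}\label{e:ind}
\diam\g_{n_i,1}(\Delta_{i_0+i})\le e^{-\beta n_i}\qquad(0\le i\le k-i_0).
\end{equation}

Suppose that this holds for some $i<k-i_0$. By (ii) and Lemma \ref{l:mart}(2),
\[\diam\g_{n_{i+1},1}(\Delta_{i_0+i})\le2e^{-\beta n_i/2}\le r_1.\]
So Proposition \ref{p:shrink} applies to $W=\g_{n_{i+1},1}\circ g_1\circ\cdots\circ g_{i_0+i}$. By (i),
\[\diam W(\DD_{1/2})\le C_1e^{-2\beta n_{i+1}}\le e^{-\beta n_{i+1}}.\]
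Since $g_{i_0+i+1}(\DD)\subset\DD_{1/2}$, this proves (\ref{e:ind}) for $i+1$.

Put $n_*=n_{k-i_0}$. By (\ref{e:ind}) and Cauchy's estimate,
\begin{equation}\label{e:gain}
\bigl|(\g_{n_*,1}\circ g_1\circ\cdots\circ g_k)'(z)\bigr|\le Ce^{-\beta n_*}\qquad(\g\in\mathcal R(x)).
\end{equation}

\smallskip\noindent\emph{Step 3: renewal.}
By minimality and compactness, there are $m_0\in\NN$ and $p_0>0$ such that the orbit of any point of $L$ enters $\DD_{1/2}$ within $m_0$ steps with probability at least $p_0$. We cut a random orbit in $L$ into successive \emph{trials}. A trial waits at most $m_0$ steps for the orbit to enter $\DD_{1/2}$, and then reads $k$ words of length $m$. It succeeds if the orbit has entered $\DD_{1/2}$ and all $k$ words lie in $\mathcal U$. Given the past, this has probability at least $p_0p^k$.

A \emph{cycle} consists of the trials up to and including the first success, followed by $n_*$ further steps. Let $\ell$ be the total length of its trials. Given the past, $\ell$ has a uniform exponential tail, and its mean is at most $(m_0+km)/(p_0p^k)$.

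The logarithm of the modulus of the derivative along a cycle is always at most $(\ell+n_*)\log\Lambda$. Conditions (i) and (ii) were used in Step 2 only up to time $n_*$. If the last $n_*$ letters satisfy them, then by (\ref{e:gain}) this logarithm is at most $\ell\log\Lambda-\beta n_*+C$. By (\ref{e:R}), the resulting upper bound has conditional mean at most
\[Ckp^{-k}-\beta n_*/2=Ckp^{-k}-\beta n_0Q^{k-i_0}/2.\]
Since $Q>2/p$, we can fix $k$ for which this is at most $-1$.

These upper bounds and the lengths of the cycles have bounded conditional second moments. The strong law of large numbers for martingales now shows that, from every initial value in $L$, almost surely
\[\liminf_{n\to\infty}\frac1n\log|\g_{n,1}'(x_0)|<0.\]
By Birkhoff's theorem, this contradicts $\chi(\nu)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
Suppose that $L$ is not contracting. By part (2), $L$ is not porous. Let $f\in G$ be as in condition (P). Then $L\not\subset J(f)$. Since $f$ has no rotation domain, Sullivan's theorem and the classification of periodic Fatou components show that $L$ meets an attracting or parabolic basin of $f$. By Lemma \ref{l:sink}(1), $L$ contains a sink. This contradicts part (3).
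\end{proof}

\subsection{Proofs of Theorem \ref{t:coop}, Theorem \ref{t:poly} and Corollary \ref{c:add}}

\begin{proof}[Proof of Theorem \ref{t:coop}]
Suppose that some orbit is not dense. Then $\CCI$ is not minimal. By Theorem \ref{t:main}(4) and the hypothesis, every minimal set $L$ is contracting. By Lemma \ref{l:contr}(1), $L$ has an open neighborhood $V_L$ on which $T_{L,\tau}\ge1/2$. In particular, $V_L$ meets no other minimal set.

Suppose that there are infinitely many minimal sets. A Hausdorff limit of distinct ones is invariant, so it contains a minimal set $L$. Then $V_L$ meets infinitely many minimal sets, which is impossible.

Every orbit closure contains a minimal set, so every point is mapped into $\bigcup_LV_L$ by some element of $G$. By compactness, $\sum_LT_{L,\tau}$ has a positive lower bound on $\CCI$. L\'evy's zero-one law gives $\sum_LT_{L,\tau}\equiv1$. This proves (1).

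By (1), every stationary measure is carried by the union of the minimal sets. Hence $\CCI$ itself is contracting, and (2) follows from Lemma \ref{l:contr}(1). By (2), each $z$ almost surely lies outside $J_\g$. Fubini's theorem gives (5).

Let $[\,\cdot\,]_\alpha$ be the H\"older seminorm. Lemma \ref{l:contr}(2), applied to $\CCI$, gives
\[[M_\tau^N\varphi]_\alpha\le\theta[\varphi]_\alpha+2r^{-\alpha}\|\varphi\|_\infty.\]
The operator $M_\tau$ is bounded on $C^\alpha(\CCI)$ and does not increase the supremum norm. By the theorem of Ionescu Tulcea and Marinescu \cite{ITM}, it is power bounded on $C^\alpha(\CCI)$. Moreover it is the direct sum of a diagonalizable finite-rank operator with eigenvalues of modulus one and an operator of spectral radius less than one. Let $\pi$ be the projection onto the first summand.

Since $C^\alpha(\CCI)$ is dense in $C(\CCI)$, the sequence $\{M_\tau^n\varphi\}$ is equicontinuous for every continuous $\varphi$, and its distance to the range of $\pi$ tends to $0$. So this range is $U_\tau$, and (3) follows.

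Let $\varphi$ be a smooth function equal to $1$ near $L$ and to $0$ near the other minimal sets. By (1), $M_\tau^n\varphi\to T_{L,\tau}$ pointwise. Power boundedness gives $T_{L,\tau}\in C^\alpha(\CCI)$. By (2) and normality, the orbits of two points in the same component of $F(G)$ are almost surely asymptotic. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
All orbits starting near $\infty$ converge to $\infty$, and $\chi(\delta_\infty)=-\infty$. So every ergodic stationary measure other than $\delta_\infty$ has compact support in $\CC$, and so does every minimal set other than $\{\infty\}$. The real Zariski closure of an invariant subset of $\CC$ is invariant. By hypothesis, these supports and minimal sets are therefore Zariski dense.

Theorem \ref{t:main}(1) gives $\chi\le0$ for all stationary measures. The first assertion follows from Lemma \ref{l:mart}, applied to $K=\CCI$ and every $b>0$. The second follows from Theorem \ref{t:coop}, since the orbit of $\infty$ is not dense.
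\end{proof}

\begin{proof}[Proof of Corollary \ref{c:add}]
Write $\G=\{f+t\mid t\in E\}$. The set $E$ is infinite. Let $Z$ be a non-empty invariant proper real algebraic subset of $\CC$. We show that some line is invariant.

The set $Z$ is infinite, so it has at least one, and at most finitely many, infinite irreducible components. Let $Z_1$ be one of them and let $Y$ be the Zariski closure of $f(Z_1)$. For each $t\in E$, the set $Y+t$ is an infinite irreducible component of $Z$. Hence $Y+t=Y+t'$ for some $t\ne t'$, and $Y$ is a line. Also, $E$ lies in finitely many lines parallel to $Y$. Since $E$ is infinite, this determines the direction of $Y$ independently of $Z_1$.

Let $\mathcal L$ be the non-empty set of lines of this direction contained in $Z$. Each element of $\G$ maps each line of $\mathcal L$ into a line of $\mathcal L$. Suppose that $\mathcal L$ has two elements. Schwarz reflection in both gives $f(z+b)=f(z)+b'$ for some $b\ne0$. Then $f'$ is periodic, which is impossible. So $\mathcal L$ consists of one line, and this line is invariant.

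Finally let $f(z)=z^2$. A line whose image lies in a line must pass through $0$. If $z^2+t$ maps $e^{i\vartheta}\RR$ into itself, then $e^{i\vartheta}$ is real, and so is $t$.
\end{proof}

Theorems \ref{t:A} and \ref{t:B} follow from these results and Remark \ref{r:P}.

\section{Examples}\label{Examples}

\begin{ex}[Noise on a polar set]
Let $\omega=\sum_{k\ge1}\varepsilon_k\exp(-3^k)$, where the $\varepsilon_k\in\{0,1\}$ are independent fair coin tosses. The law of $\omega$ has no atoms. Its support is a polar Cantor set containing $0$. Let $z^2+c$ be semi-hyperbolic, let $s\in\CC\setminus\{0\}$, and suppose that $c$ and $s$ are not both real. Let $\tau$ be the law of $z^2+c+s\omega$.

By Corollary \ref{c:add}, statements (1)--(5) of Theorem \ref{t:coop} hold, with no restriction on $|s|$. In particular $T_{\infty,\tau}$ is H\"older continuous and varies only on $J(G)$. If some point has a bounded $G$-orbit, then $T_{\infty,\tau}$ is not constant, and it is a devil's coliseum in the sense of \cite{S1}. This is the case when $z^2+c$ has an attracting cycle in $\CC$ and $|s|$ is small.
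\end{ex}

\begin{ex}[Real noise]
Let $f\in\mathcal P$ be hyperbolic, with a non-real leading coefficient. Add any bounded real noise whose law is not purely atomic and has $0$ in its support. An invariant line would have to be horizontal, and $f$ maps no horizontal line into a horizontal line. So statements (1)--(5) of Theorem \ref{t:coop} hold.
\end{ex}

\begin{ex}[The algebraic exceptions occur]
Let $\tau$ be the law of $e^{i\vartheta}z^2$, where $\vartheta$ is uniformly distributed. The unit circle is a minimal set with exponent $\log2$, and $T_{\infty,\tau}$ is discontinuous on it. Next let $\tau$ be the law of $\lambda z(1-z)$, where $\lambda$ is uniformly distributed in $D(10,1)$. Then $\{0\}$ is a minimal set with positive exponent. In both examples $\tau$ has no atoms and every generator is hyperbolic. Thus neither curves nor finite sets can be dropped from the algebraic exceptions in Theorems \ref{t:A} and \ref{t:B}.
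\end{ex}

\begin{thebibliography}{FHOR}
\bibitem[BD]{BD} C. Bonatti and L. J. D\'iaz, Persistent nonhyperbolic transitive diffeomorphisms, Ann. of Math. 143 (1996), 357--396.
\bibitem[BM]{BM} P. G. Barrientos and D. Malicet, Mostly contracting random maps, preprint, 2024.
\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, Mesures stationnaires et ferm\'es invariants des espaces homog\`enes, Ann. of Math. 174 (2011), 1111--1162.
\bibitem[BRH]{BRH} A. Brown and F. Rodriguez Hertz, Measure rigidity for random dynamics on surfaces and related skew products, J. Amer. Math. Soc. 30 (2017), 1055--1132.
\bibitem[CJY]{CJY} L. Carleson, P. W. Jones and J.-C. Yoccoz, Julia and John, Bol. Soc. Brasil. Mat. 25 (1994), 1--30.
\bibitem[DK]{DK} B. Deroin and V. Kleptsyn, Random conformal dynamical systems, Geom. Funct. Anal. 17 (2007), 1043--1105.
\bibitem[FHOR]{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, On the Assouad dimension of self-similar sets with overlaps, Adv. Math. 273 (2015), 188--214.
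\bibitem[FS]{FS} J. E. Forn\ae ss and N. Sibony, Random iterations of rational functions, Ergodic Theory Dynam. Systems 11 (1991), 687--708.
\bibitem[GK]{GK} V. P. H. Goverse and V. Kleptsyn, Atomic physical measures for non-invertible random dynamical systems, arXiv:2607.11421.
\bibitem[HM]{HM} A. Hinkkanen and G. J. Martin, The dynamics of semigroups of rational functions I, Proc. London Math. Soc. 73 (1996), 358--384.
\bibitem[Ho]{Ho} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, Ann. of Math. 180 (2014), 773--822.
\bibitem[ITM]{ITM} C. T. Ionescu Tulcea and G. Marinescu, Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues, Ann. of Math. 52 (1950), 140--147.
\bibitem[Ma]{Ma} D. Malicet, Random walks on $\mathrm{Homeo}(S^1)$, Comm. Math. Phys. 356 (2017), 1083--1116.
\bibitem[MT]{MT} K. Matsumoto and I. Tsuda, Noise-induced order, J. Statist. Phys. 31 (1983), 87--106.
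\bibitem[PU]{PU} F. Przytycki and M. Urba\'nski, Porosity of Julia sets of non-recurrent and parabolic Collet--Eckmann rational functions, Ann. Acad. Sci. Fenn. Math. 26 (2001), 125--154.
\bibitem[R]{R} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.
\bibitem[S1]{S1} H. Sumi, Random complex dynamics and semigroups of holomorphic maps, Proc. London Math. Soc. 102 (2011), 50--112.
\bibitem[S2]{S2} H. Sumi, Cooperation principle, stability and bifurcation in random complex dynamics, Adv. Math. 245 (2013), 137--181.
\bibitem[S3]{S3} H. Sumi, Negativity of Lyapunov exponents and convergence of generic random polynomial dynamical systems and random relaxed Newton's methods, Comm. Math. Phys. 384 (2021), 1513--1583.
\bibitem[T]{T} Y. Tong, Common invariant measures and minimality for circle maps, arXiv:2612.26904.
\bibitem[W]{W} T. Watanabe, On the stochastic bifurcations regarding random iterations of polynomials of the form $z^2+c_n$, arXiv:2206.06702.
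\end{thebibliography}
\end{document}
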